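\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\BF{\mathbb F}
\def\BK{\mathbb K}
\def\calH{\mathcal H}
\def\calO{\mathcal O}
\def\calS{\mathcal S}
\def\Li{\mathrm{Li}}
\def\diag{\mathrm{diag}}
\def\T{\mathsf T}
\def\z{\zeta}
\def\s{\sigma}
\def\g{\gamma}
\def\ve{\varepsilon}
\def\fr{\varphi_p}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Nahm sums and Habiro modules via cancellation of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
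Garoufalidis, Scholze, Wheeler and Zagier proved that the expansions of a Nahm sum at roots of unity, specialised at a non-degenerate solution of Nahm's equations, belong to the module over the Habiro ring indexed by the associated class in $K_3$. We give a short proof. One Gaussian integral determines the poles of the logarithm of the Nahm sum. These poles cancel in three explicit combinations, and Gauss's lemma turns the cancellation into integrality and gluing. The proof treats all ranks at once and uses neither admissible series nor $q$-difference equations.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Prologue}

Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ} attach to a number field $\BK$ a version of Habiro's ring \cite{Habiro}, and to each class in $K_3(\BK)$ a module over that ring. Membership in these modules is so restrictive that it is hard to exhibit elements. The main theorem of their paper \cite[Theorem~5]{GSWZ} supplies one for every non-degenerate solution of Nahm's equations. This note gives a short proof of that theorem, which is Theorem~\ref{thm.main} below.

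\subsection{Nahm sums and three cancellations}

Fix a symmetric integer $N\times N$ matrix $A$. Let $d\in\BZ^N$ be its diagonal, and put $Q(n)=\frac12(n^\T An+d\cdot n)\in\BZ$. The Nahm sum of $A$ is
\be
F(t,q)=\sum_{n\in\BZ_{\ge0}^N}\frac{(-1)^{d\cdot n}\,q^{Q(n)}}{(q;q)_{n_1}\cdots(q;q)_{n_N}}\,t^n
\;\in\;\BQ(q)[\![t]\!].
\ee
Here $t=(t_1,\dots,t_N)$ and $t^n=\prod_jt_j^{n_j}$. Other operations on vectors are taken entry by entry. Thus $t^m=(t_j^m)_j$ for an integer $m$, and $\z^kt=(\z^{k_j}t_j)_j$ for $k\in\BZ^N$. We also write $t^A=(\prod_it_i^{A_{ij}})_j$.

For $N=1$ and $A=0$, Euler's identity gives $F=1/(t;q)_\infty$, and
\be\label{euler}
-\log(t;q)_\infty=\sum_{n\ge1}\frac{t^n}{n(1-q^n)}.
\ee
Subtracting $\frac1a\log F(t^a,q^a)$ deletes the terms with $a\mid n$, and with them all poles at roots of unity of order divisible by $a$. We will see that poles at roots of unity of odd order cancel in the same way for every $A$. The proof consists in applying Gauss's lemma to the three series
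\be\label{three}
E_1=\frac{q-1}{p}\log\frac{F(t^p,q^p)}{F(t,q)^p},\qquad
E_2=\frac{F(t,q)}{F(t^m,q^m)^{1/m}},\qquad
E_3=F(t,q^\g)^\g F(t,q^{-1}).
\ee
The first gives the $p$-adic condition at $q=1$. The second carries it to the other roots of unity. The third gives the gluing condition.

\subsection{Modules over the Habiro ring}
\label{sub.def}

Let $z(t)\in\BZ[\![t]\!]^N$ be the solution of
\be\label{nahm}
1-z=(-1)^d\,t\,z^A
\ee
with $z(0)=(1,\dots,1)$. Substituting it into
\be\label{deltaV}
\delta=z^{-d}\det\big(\diag(1-z)A+\diag(z)\big),\qquad
V=-\sum_j\Li_2(1-z_j)-\tfrac12(\log z)^\T A\log z
\ee
defines power series $\delta(t)$ and $V(t)$, with $\delta(0)=1$ and $V(0)=0$.

Now fix a solution $z\in(\overline\BQ^\times)^N$ of \eqref{nahm} at $t=(1,\dots,1)$ with $\delta\ne0$. Let $\BK=\BQ(z)$, let $\Delta$ be a positive multiple of $6\,\mathrm{disc}(\BK)$, and put
\[
R=\calO_\BK[\Delta^{-1},z^{\pm1},\delta^{-1}],\qquad R'=R[\delta^{-1/2}].
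\]
The ring $R'$ is the target of the specialisation in \cite[\S1.7]{GSWZ}. The class $\xi=\sum_j[z_j]$ lies in the Bloch group $B(\BK)[1/\Delta]\cong K_3(\BK)[1/\Delta]$, where it equals $-\sum_j[1-z_j]$.

Choose primitive roots of unity $\z_m$ as in \cite[\S1.3]{GSWZ}, so that $\z_{pm}/\z_m$ has $p$-power order for every prime $p$. Near $\z_m$ we use two coordinates interchangeably:
\[
q=\z_m+x=\z_me^h .
\]
Adjoining $\z_m$ means tensoring with $\BZ[\z_m]$. For $m$ prime to $\Delta$, the ring $\BK[\z_m]$ is a field. For $\g$ prime to $m$, the automorphism $\s_\g$ sends $\z_m$ to $\z_m^\g$ and fixes $R'$, $t$ and $h$. If $g=(g_m)$ is a collection of series, then $g(q^\g)$ has expansion $(\s_\g g_m)(\g h)$ at $\z_m$. The $p$-completions $R_p$ and $R'_p$ carry a Frobenius lift $\fr$, which we extend so that it fixes $\z_m$ and $x$.

The modules are built from two regulators. The following descriptions of them are the only non-elementary results that the proof quotes.

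\medskip
\noindent\emph{The $p$-adic dilogarithm} \cite[\S VI]{Coleman}. On the set $\{w\in\BC_p:|w|=|1-w|=1\}$, Coleman's function $\Li_2$ has these properties.
\begin{itemize}
\item[(C1)] It is analytic on each residue disc, and $w\,\Li_2'(w)=-\log(1-w)$.
\item[(C2)] The series $\Li_2^{(p)}(w)=\sum_{p\nmid n}w^n/n^2$ lies in the $p$-completion of $\BZ[w,\frac1{1-w}]$, and its value at $w$ is $\Li_2(w)-p^{-2}\Li_2(w^p)$.
\item[(C3)] The function $D_p(w)=\Li_2(w)+\frac12\log w\log(1-w)$ satisfies $D_p(1-w)=-D_p(w)$.
\end{itemize}
One puts $D_p(\xi)=\sum_jD_p(z_j)\in R_p[1/p]$.

\medskip
\noindent\emph{The unit} \cite[Theorem~1.2, Lemma~2.4(b), Proposition~2.5(b)]{CGZ}. For $\z$ of order $m$ and a vector $X$, let
\[
D_\z(X)=\prod_j\prod_{i=1}^{m-1}(1-\z^iX_j)^i .
\]
For $m$ prime to $\Delta$ there is a homomorphism $\mathsf R_\z:B(\BK)/m\to\BK[\z]^\times/\BK[\z]^{\times m}$. Its value on $\sum_j[X_j]$ is the unique class $\ve$ such that
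\begin{itemize}
\item[(U1)] $\s_\g(\ve)^\g/\ve$ is an $m$-th power for all $\g$ prime to $m$;
\item[(U2)] $\ve$ equals $D_\z(X^{1/m})$ up to $m$-th powers, in the field obtained by adjoining the $m$-th roots of all elements of $\BK$.
\end{itemize}
Let $\ve_m$ represent $\mathsf R_{\z_m}(\xi)^{-1}=\mathsf R_{\z_m}(\sum_j[1-z_j])$.

The symbol $\ve_m^{1/m}$ comes with an equivariance datum, that is, with values $b_\g\in\BK[\z_m]^\times$ for the expressions $\s_\g(\ve_m^{1/m})^\g/\ve_m^{1/m}$. They satisfy
\be\label{cocycle}
b_\g^m=\s_\g(\ve_m)^\g/\ve_m,\qquad b_{\g\g'}=\s_\g(b_{\g'})^\g\,b_\g .
\ee
The class of $\ve_m$ determines this datum up to rescaling $\ve_m^{1/m}$. Indeed, two solutions of \eqref{cocycle} differ by factors $\z_m^{c_\g}$ with $c_{\g\g'}=\g^2c_{\g'}+c_\g$. Computing $c_{2\g}$ in two ways gives $c_\g=(\g^2-1)c_2/3$, and this is the effect of multiplying $\ve_m^{1/m}$ by $\z_m^{c_2/3}$. If $f_m=\ve_m^{1/m}T(h)$, then the expansion of $f(q^\g)^\g f(q^{-1})$ at $\z_m$ is
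\be\label{Hm}
H_m=(b_\g/b_{-1})\,(\s_\g T)(\g h)^\g\,(\s_{-1}T)(-h),
\ee
which is unchanged by such a rescaling.

\begin{definition}[{\cite[Definitions 1.1, 1.3, 1.4]{GSWZ}}]
The module $\calH_{R',\xi}|_\Delta$ is the set of collections $f=(f_m)$, indexed by the $m$ prime to $\Delta$, with three properties.
\begin{itemize}
\item[(H1)] $f_m\in\ve_m^{1/m}(R'\otimes\BQ)[\z_m][\![x]\!]$.
\item[(H2)] For every prime $p\nmid\Delta$, the collection $(f_m)_{p\nmid m}$ is a linear combination of invertible $L_p(\xi)$-sections with coefficients in $\prod_mR'_p[\z_m][\![x]\!]$. Such a section is a collection of series $g_m\in\ve_m^{1/m}\big(R'_p[\z_m]^\times+xR'_p[\frac1p,\z_m][\![x]\!]\big)$, with $\ve_m$ chosen to be a unit at $p$, for which
\be\label{dwork}
\frac{\fr D_p(\xi)-p^2D_p(\xi)}{p\,m^2h}+\log\frac{\fr\,g(q^p)}{g(q)^p}\;\in\;\frac px\,R'_p[\z_m][\![x]\!].
\ee
\item[(H3)] For every $\g\ge1$ and every $m$ prime to $\g\Delta$, we have $H_m\in R'[\frac1\g,\z_m][\![x]\!]$, and $H_m(x+\z_{pm}-\z_m)=\fr H_{pm}(x)$ for all primes $p\nmid\g\Delta$.
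\end{itemize}
\end{definition}

\begin{remark}
In \cite{GSWZ} the unit is defined through the Chern class $c_\z$. The proof there enlarges $\Delta$ so as to use the comparison $\mathsf R_\z=c_\z^2$, which holds for $m$ prime to $6\,\mathrm{disc}(\BK)\,|K_2(\calO_\BK)|$ by \cite[Theorem~1.6]{CGZ} and \cite{Hutchinson}. For such $\Delta$ the two definitions agree, provided that the Chern class of \cite{GSWZ} is given the sign opposite to that of \cite{Hutchinson}. This sign is forced: the constant term in \cite[\S2.5]{GSWZ} has the cyclic dilogarithm of $z^{1/m}$ in its denominator.
\end{remark}

\subsection{The main theorems}
\label{sub.results}

For odd $m$ put
\[
S_m=\BZ\big[\tfrac12,\z_m,t,z(t^m)^{\pm1},\delta(t^m)^{-1}\big]\subset\BZ[\tfrac12,\z_m][\![t]\!],
\qquad \calS_m=S_m\otimes\BQ .
\]
Equation~\eqref{nahm} expresses $t$ as a Laurent polynomial in $z$, and $1-z\mapsto t$ is an invertible change of formal variables over $\BZ$. So $S_1$ is a localisation of the polynomial ring over $\BZ[\frac12]$ in the $z_j(t)$. Moreover,
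\be\label{basis}
S_m=\bigoplus_{0\le k_j<m}t^k\,\BZ[\z_m]\otimes S_1|_{t\mapsto t^m} .
\ee
Hence $t\mapsto1$, $z(t^m)\mapsto z$ defines a homomorphism $s_m:S_m\to R[\z_m]$. We extend it to localisations and completions. Finally, put
\be\label{yw}
y=z(t^m)^{1/m},\qquad w=(-1)^d\,t\,y^A,\qquad\text{so that}\quad 1-w^m=y^m .
\ee
Roots of power series are always taken with constant term $1$.

\begin{theorem}\label{thm.shape}
Let $\z$ be a root of unity of odd order $m$. Then
\be\label{shape}
F(t,\z e^h)=\exp\Big(\frac{V(t^m)}{m^2h}\Big)\,\delta(t^m)^{-1/2}\,U_\z(t,h)
\ee
with $U_\z\in\BQ[\z][\![t,h]\!]$ and $U_\z(0,h)=1$. Let $M_\z\subset\BQ[\z][\![t]\!]$ be the $\calS_m$-module spanned by the coefficients of the powers of $h$ in $U_\z$.
\begin{itemize}
\item[(a)] $U_1\in1+h\,\calS_1[\![h]\!]$, and its coefficient of $h$ lies in $S_1[\frac13]$.
\item[(b)] $M_\z\subset D_\z(w)^{1/m}\,\calS_m[y]$.
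\item[(c)] If $\g_1,\dots,\g_r\in(\BZ/m)^\times$ and $\sum_i\g_i^{-1}=0$, then $M_{\z^{\g_1}}\cdots M_{\z^{\g_r}}\subset\calS_m$.
\end{itemize}
\end{theorem}

By (c), each $u\in M_{\z_m}$ has $u^m\in\calS_m$, so it has a value at $t=1$ once $s_m$ is extended to the integral closure. The collection $f_{A,z}=(f_m)$ of \cite{GSWZ} is obtained by dropping the exponential in \eqref{shape} and taking these values:
\[
f_m=\delta^{-1/2}\,U_{\z_m}(1,h).
\]
(Our $t$ is their $t^{1/m}$.) Like $\ve_m^{1/m}$, this is defined up to an $m$-th root of unity. The two ambiguities are matched in Section~\ref{sub.unit}.

\begin{theorem}[{\cite[Theorem~5]{GSWZ}}]\label{thm.main}
For every symmetric integer matrix $A$ and every non-degenerate solution $z$ of Nahm's equations,
\[
f_{A,z}\in\calH_{R[\delta^{-1/2}],\xi}|_\Delta .
\]
\end{theorem}

The proof shows that one section suffices in (H2), and that the same formula gives it for all $p$:
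\be\label{section}
g_m=\ve_m^{1/m}\,\Phi(mh)^{1/m},\qquad \Phi(h)=U_1(1,h)\in1+h\,\BK[\![h]\!].
\ee
Its coefficient of $x$ is integral by Theorem~\ref{thm.shape}(a). So it also meets the extra hypothesis under which Dwork's lemma is applied to sections in \cite[\S3.2]{GSWZ}.

\subsection{The relation with earlier work}

The proof in \cite{GSWZ} first identifies $F$ with the formal Gaussian integrals of \cite{Zagier,DG,DG2}, using $q$-difference equations. It then extends the admissibility theorem of Kontsevich--Soibelman and Efimov \cite{KS,Efimov} to a new class of series of level $m$, treats each congruence class of summation indices over a Kummer extension, and descends. A further system of $q$-difference equations gives the gluing. None of these steps occurs here. The identification with the integrals of \cite{DG,DG2}, which gives $f_{A,z}$ its meaning in Chern--Simons theory, is a separate result \cite[Theorem~3]{GSWZ} that we neither use nor reprove.

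Garoufalidis and Wheeler \cite{GW} give a direct proof of (H3) for $\g=1$, from a $q$-binomial formula for $F(t,q)F(t,q^{-1})$. We know of no other proof of the whole theorem. The subject was also treated in a course by Scholze \cite{Scholze}, whose notes we have not been able to consult.

Several ingredients are borrowed. Expansions of the shape \eqref{shape}, and their behaviour under a change of $m$-th roots, appear in \cite{GZ}, \cite[\S7]{CGZ} and \cite[\S2.5]{GSWZ}. We derive ours by viewing $F$ as a quadratic twist of a product of Pochhammer symbols, as in \cite[\S6.1]{KS}. The resulting Gaussian integral is regular at $t=0$ and equals the sum term by term. Lemma~\ref{lem.rings}(a) and the Taylor expansion in Lemma~\ref{lem.V} follow \cite[\S2.7, \S2.5]{GSWZ}. The series $E_1$ and $E_3$ occur in \cite{GSWZ}, and $E_2$ was suggested by the $m$-th roots of Pochhammer symbols in \cite[\S3.2]{GSWZ}. Combining a congruence between rational functions with a separate analysis of their poles is the strategy of Peng \cite{Peng}, Konishi \cite{Konishi} and Liu--Peng \cite{LP} for integrality in topological string theory.

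Our contribution is the observation that this strategy makes admissibility unnecessary, and that $E_2$ makes congruence sums unnecessary.

\section{Nahm sums near roots of unity}

This section proves Theorem~\ref{thm.shape}. We fix $\z$ of odd order $m$, put $q=\z e^h$, and factor $q^{Q(n)}=\z^{Q(n)}e^{hQ(n)}$. The second factor is a Gaussian integral and the first is a finite Fourier sum. Both are therefore superpositions of exponentials in $n$, for which the sum over $n$ is a product of Pochhammer symbols.

\subsection{The infinite Pochhammer symbol}

Insert $\frac1{1-q^n}=\sum_{i=0}^{m-1}\frac{q^{in}}{1-q^{mn}}$ in \eqref{euler} and expand with the Bernoulli polynomials $B_r$. For one variable $X$ this gives
\be\label{poch}
-\log(X;q)_\infty=\sum_{r\ge0}\psi_r(X)\,h^{r-1},\qquad
\psi_r(X)=-\frac{m^{r-1}}{r!}\sum_{i=0}^{m-1}B_r\Big(\frac im\Big)\Li_{2-r}(\z^iX).
\ee
In particular
\[
\psi_0=-\frac{\Li_2(X^m)}{m^2},\qquad e^{\psi_1}=\frac{D_\z(X)^{1/m}}{(1-X^m)^{1/2}},
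\]
and $(X\partial_X)^s\psi_r\in\BQ[\z][X,\frac1{1-X^m}]$ whenever $r+s\ge2$. Shifting the index in the definition of $D_\z$ gives $D_\z(\z X)/D_\z(X)=(1-X)^m/(1-X^m)$. Hence, for $k\ge0$,
\be\label{shift}
D_\z(\z^kX)^{1/m}=D_\z(X)^{1/m}\,(X;\z)_k\,(1-X^m)^{-k/m}.
\ee

\subsection{Formal Gaussian integration}

Let $\hbar^2=h$ and $v=(v_1,\dots,v_N)$. For a symmetric matrix $C$ over $\BQ[\z][\![t]\!]$ and a polynomial $g(v)$, put
\[
\langle g\rangle_C=\exp\big(\tfrac12\partial_v^\T C\,\partial_v\big)g\,\big|_{v=0}.
\]
We extend this termwise to $\BQ[\z][v](\!(\hbar)\!)[\![t]\!]$. We use two standard rules:
\be\label{rules}
\langle e^{b\cdot v}\rangle_A=e^{b^\T Ab/2},\qquad
\langle e^{v^\T Bv/2}g\rangle_A=\det(1-AB)^{-1/2}\,\langle g\rangle_{(1-AB)^{-1}A}.
\ee
Here $B$ is a symmetric matrix over $\BQ[\z][\![t]\!]$ that vanishes at $t=0$. The first rule is immediate from the definition. For the second we may assume that $g$ is a polynomial. Both sides are then power series in the entries of $B$ whose coefficients are polynomials in the entries of $A$. They agree for $A$ real positive definite and $B$ small, since both equal $\det(2\pi A)^{-1/2}\int e^{-v^\T(A^{-1}-B)v/2}g\,dv$. So they agree identically.

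\begin{lemma}\label{lem.G}
Let $G(t)$ be the series obtained from $F(t,q)$ by replacing $q^{Q(n)}$ with $e^{hQ(n)}$, and let $\nu=\frac{1-m}2d\in\BZ^N$. Then
\[
G(t)=\exp\Big(\frac{V(t^m)}{m^2h}\Big)\,\delta(t^m)^{-1/2}\,y^\nu\,D_\z(w)^{1/m}J(w,h)
\]
for a series $J(X,h)\in1+h\,\BQ[\z][z(t^m)^{\pm1},\delta(t^m)^{-1}][X_1,\dots,X_N][\![h]\!]$.
\end{lemma}

\begin{proof}
Put $\ell=\log y$, so that $w^n=(-1)^{d\cdot n}t^ne^{n^\T A\ell}$. The first rule, with $b=\hbar n-\ell/\hbar$, gives
\[
(-1)^{d\cdot n}e^{hQ(n)}t^n=e^{-\ell^\T A\ell/2h}\,\big\langle e^{-\ell\cdot v/\hbar}\,(we^{\hbar v+hd/2})^n\big\rangle_A .
\]
Divide by $\prod_j(q;q)_{n_j}$ and sum over $n$ with Euler's identity:
\be\label{integral}
G(t)=e^{-\ell^\T A\ell/2h}\,\Big\langle e^{-\ell\cdot v/\hbar}\prod_j(w_je^{\hbar v_j+hd_j/2};q)_\infty^{-1}\Big\rangle_A .
\ee
By \eqref{yw}, the values of $X\partial_X\psi_0$ and $(X\partial_X)^2\psi_0$ at $w_j$ are $\ell_j$ and $B_{jj}$, where $B=-\diag(w^m/(1-w^m))$. Taylor expansion of \eqref{poch} therefore gives
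\[
-\log(w_je^{\hbar v_j+hd_j/2};q)_\infty
=\frac{\psi_0(w_j)}h+\frac{\ell_jv_j}\hbar+\frac{\ell_jd_j}2+\psi_1(w_j)+\frac{B_{jj}v_j^2}2+\rho_j ,
\]
with $\rho_j\in\hbar\,\BQ[\z][w_j,z_j(t^m)^{-1},v_j][\![\hbar]\!]$. The terms $\ell_jv_j/\hbar$ cancel in \eqref{integral}, and the second rule applies. By \eqref{deltaV},
\[
\sum_j\psi_0(w_j)-\tfrac12\ell^\T A\ell=\frac{V(t^m)}{m^2},\qquad
\det(1-AB)\prod_j(1-w_j^m)=\delta(t^m)\,y^{md}.
\]
This yields the stated formula with $J=\langle\exp\sum_j\rho_j\rangle_C$ and $C=(1-AB)^{-1}A$. The entries of $C$ lie in $\BZ[z(t^m)^{\pm1},\delta(t^m)^{-1}]$. Only even powers of $\hbar$ occur in $J$, because $\rho_j$ is invariant under $(\hbar,v)\mapsto(-\hbar,-v)$.
\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of Theorem~\ref{thm.shape}]
Since $m$ is odd, $\z^{Q(n)}$ depends only on $n$ modulo $m$. With $k$ and $n$ running over $\{0,\dots,m-1\}^N$, Fourier inversion reads
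\[
\z^{Q(n)}=\sum_kc_k\,\z^{k\cdot n},\qquad c_k=m^{-N}\sum_n\z^{Q(n)-k\cdot n}.
\]
Thus $F(t,q)=\sum_kc_kG(\z^kt)$. The substitution $t\mapsto\z^kt$ fixes $t^m$ and $y$, and sends $w$ to $\z^kw$. So Lemma~\ref{lem.G} gives \eqref{shape} with
\be\label{U}
U_\z=y^\nu\sum_kc_k\,D_\z(\z^kw)^{1/m}J(\z^kw,h).
\ee
We have $U_\z(0,h)=1$ because $F(0,q)=1$.

For $m=1$ we get $U_1=J(w,h)$. Its coefficient of $h$ involves only $\psi_0,\psi_1,\psi_2$, Taylor terms of order at most $4$, and terms of degree at most $2$ in the $\rho_j$. Gaussian moments are integer polynomials in the entries of $C$, so no prime other than $2$ and $3$ enters its denominator. This proves (a).

Let $Y=(Y_1,\dots,Y_N)$ be indeterminates, put $W=(-1)^dt\,Y^A$, and define
\[
\Sigma_\z(Y)=\sum_kc_k\,Y^{\nu-k}\,J(\z^kW,h)\prod_j(W_j;\z)_{k_j}\;\in\;\calS_m[Y^{\pm1}][\![h]\!].
\]
Let $a\in\BZ^N$. At $Y=\z^ay$ we have $W=\z^{Aa}w$ and $(1-W^m)^{1/m}=y$. Replacing $n$ by $n-a$ in the sum for $c_k$ shows that $\z^{-a\cdot k}c_k=\z^{Q(-a)}c_{k+Aa}$. Also $a\cdot\nu+Q(-a)=\frac12a^\T Aa$ in $\BZ/m$. Hence \eqref{shift} and \eqref{U} give
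\be\label{conj}
\begin{aligned}
D_\z(\z^{Aa}w)^{1/m}\,\Sigma_\z(\z^ay)
&=y^\nu\sum_k\z^{a\cdot(\nu-k)}c_k\,D_\z(\z^{k+Aa}w)^{1/m}J(\z^{k+Aa}w,h)\\
&=\z^{a^\T Aa/2}\,U_\z .
\end{aligned}
\ee
The case $a=0$ proves (b).

For (c), let $u_i$ be a coefficient of $U_{\z^{\g_i}}$. Apply \eqref{conj} with $(\z^{\g_i},a/\g_i)$ in place of $(\z,a)$, extract the coefficient, and multiply over $i$. The roots of unity $\z^{a^\T Aa/2\g_i}$ on the right have product $1$. On the left, $\prod_iD_{\z^{\g_i}}(X)^{1/m}$ is a polynomial in $X$, since the exponent of $1-\z^eX_j$ in $\prod_iD_{\z^{\g_i}}(X)$ is congruent to $e\sum_i\g_i^{-1}=0$ modulo $m$. So there is $P\in\calS_m[Y^{\pm1}]$ with
\[
u_1\cdots u_r=P(\z^ay)\qquad\text{for all }a\in(\BZ/m)^N.
\]
Averaging over $a$ leaves only monomials in $y^m=z(t^m)$. Hence $u_1\cdots u_r\in\calS_m$.
\end{proof}

\section{Integrality and gluing}

Here we prove Theorem~\ref{thm.main}. We show that the series \eqref{three} are integral as power series in $t$, and that this integrality survives the passage to $t=1$. We then identify the two regulators and verify the definition. Throughout, $p$ is an odd prime and $m$ is odd.

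\subsection{Cancellation of poles}

Let $\Lambda=\BZ_{(p)}[q^{\pm1},(1-q^n)^{-1}:n\ge1]$.

\begin{lemma}\label{lem.gauss}
Suppose that $E\in\Lambda$ has no pole at any root of unity of order $mp^k$, $k\in\BZ$. Then $E(\z_m+x)\in\BZ_p[\z_m][\![x]\!]$, and the substitution $x\mapsto x+\z_{pm}-\z_m$ turns this series into $E(\z_{pm}+x)$.
\end{lemma}

\begin{proof}
Write $E=a/b$, where $a\in\BZ_{(p)}[q^{\pm1}]$ and $b$ is a product of cyclotomic polynomials. By Gauss's lemma we may take this fraction in lowest terms. Then $b(\z_m)$ is a product of differences $\z_m-\z'$ in which the order of $\z'/\z_m$ is not a power of $p$. These are units at $p$, so $b$ is invertible in $\BZ_p[\z_m][\![x]\!]$. The substitution is a ring homomorphism, and it has the stated effect on $a$ and on $b$.
\end{proof}

\begin{proposition}\label{prop.three}
The following expansions have $p$-integral coefficients as series in $t$ and $x$:
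\begin{itemize}
\item[(a)] that of $E_1$ at $q=1$;
\item[(b)] that of $E_2$ at $q=\z_m$, if $p\nmid m$;
\item[(c)] that of $E_3$ at $q=\z_m$, if $\g$ is prime to $pm$.
\end{itemize}
In case \textup{(c)}, the substitution $x\mapsto x+\z_{pm}-\z_m$ yields the expansion at $\z_{pm}$.
\end{proposition}

\begin{proof}
All three series lie in $\Lambda[\![t]\!]$. This is clear for $E_3$, and for $E_2$ it follows from $\binom{-1/m}k\in\BZ_{(p)}$. For $E_1$, the map $(t,q)\mapsto(t^p,q^p)$ lifts the Frobenius of $\Lambda[\![t]\!]/p$. So $F(t^p,q^p)/F(t,q)^p=1+pZ$, where $Z\in\Lambda[\![t]\!]$ vanishes at $t=0$, and $\frac1p\log(1+pZ)\in\BZ_{(p)}[\![Z]\!]$.

Let $q=\z e^h$ with $\z$ of odd order $n$. By \eqref{shape}, the polar part of $\log F(t,q)$ is $\Pi=V(t^n)/n^2h$. The same formula at $\z^a$ and at $\z^\g$ shows that
\[
\log F(t^a,q^a)-a\,\Pi\quad(a\mid n),\qquad\qquad
\log F(t,q^\g)-\Pi/\g\quad(\g\text{ prime to }n)
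\]
are regular at $h=0$. Hence $E_1$ is regular at $\z$ when $n=1$ or $p\mid n$. Likewise $E_2$ is regular when $m\mid n$, and $E_3$ is regular when $n$ is prime to $\g$. Now apply Lemma~\ref{lem.gauss} to each coefficient in $t$.
\end{proof}

Let $\widehat S_m$ be the $p$-completion of $S_m$.

\begin{lemma}\label{lem.rings}
\textup{(a)} The ring $\widehat S_m$ embeds in $\BZ_p[\z_m][\![t]\!]$. An element of $\calS_m$ with $p$-integral expansion in $t$ lies in $S_m\otimes\BZ_{(p)}$. An element of $\widehat S_m[\frac1p]$ with $p$-integral expansion lies in $\widehat S_m$.

\textup{(b)} The substitution $\varphi:t\mapsto t^p$ restricts to a Frobenius lift on $\widehat S_1$. If $p\nmid\Delta$, then $s_1\varphi=\fr s_1$.
\end{lemma}

\begin{proof}
(a) All three claims follow if the map $S_m\to\BZ_p[\z_m][\![t]\!]$ is injective modulo $p$. By \eqref{basis} we may take $m=1$. The map is then the Taylor expansion $\BF_p[z^{\pm1},\delta^{-1}]\to\BF_p[\![1-z]\!]$ of rational functions, which is injective.

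(b) The Jacobian of $t=(-1)^d(1-z)z^{-A}$ with respect to $z$ is $\pm\delta$ times a monomial. So $S_1$ is \'etale over $\BZ[t]$, and $t\mapsto t^p$ extends uniquely to a Frobenius lift on $\widehat S_1$. For the same reason, two maps from $\widehat S_1$ to a $p$-complete ring coincide if they agree on $t$ and modulo $p$. Therefore both the embedding in $\BZ_p[\![t]\!]$ and $s_1$ commute with the Frobenius lifts.
\end{proof}

\subsection{\texorpdfstring{The $p$-adic dilogarithm}{The p-adic dilogarithm}}

\begin{lemma}\label{lem.V}
For $p\nmid\Delta$, the series $V(t^p)-p^2V(t)$ lies in $\widehat S_1$, and $s_1$ maps it to $\fr D_p(\xi)-p^2D_p(\xi)$.
\end{lemma}

\begin{proof}
First let $z$ stand for $z(t)$, and put $w=1-z$. Write $\varphi z=z^pe^\lambda$ with $\lambda\in p\widehat S_1^N$. By \eqref{nahm}, $\varphi w=w^pe^\mu$ with $\mu=A\lambda$. Insert this in \eqref{deltaV} and use $\Li_2(Xe^\mu)=\sum_{k\ge0}\Li_{2-k}(X)\mu^k/k!$ to get
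\be\label{taylor}
\varphi V-p^2V=\sum_j\Big(p^2\Li_2^{(p)}(w_j)+\mu_j\log\frac{1-w_j^p}{z_j^p}-\frac{\lambda_j\mu_j}2
-\sum_{k\ge2}\Li_{2-k}(w_j^p)\frac{\mu_j^k}{k!}\Big).
\ee
We have $1-w_j^p\equiv z_j^p$ modulo $p$, and $\Li_{2-k}(X)\in\BZ[X,\frac1{1-X}]$ for $k\ge2$. Together with (C2), this shows that the right side converges in $\widehat S_1$.

Now let $z\in R_p^N$ be the chosen solution. The entries of $z$ and of $w=(-1)^dz^A$ are units, and $\log w=A\log z$. By (C3), $D_p(\xi)=-\sum_jD_p(w_j)$, and this is the expression for $V$ in \eqref{deltaV}, read $p$-adically.

Properties (C1) and (C2) characterise $\Li_2$. Indeed, the difference $c$ of two solutions is constant on residue discs and satisfies $c(X^p)=p^2c(X)$, while $X^{p^k}$ lies in the disc of $X$ for some $k\ge1$. So $\Li_2$ commutes with continuous automorphisms of $\BC_p$, and in particular with $\fr$. By (C1) and (C2), the computation of \eqref{taylor} now applies verbatim in $R_p[\frac1p]$. It expresses $\fr D_p(\xi)-p^2D_p(\xi)$ as the image under $s_1$ of the right side.
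\end{proof}

\subsection{Specialisation and the unit}
\label{sub.unit}

For $\g\ge1$ prime to $m$, Theorem~\ref{thm.shape} shows that the expansion of $E_3$ at $\z_m$ is $\delta(t^m)^{-(\g+1)/2}P_m$, where
\[
P_m=U_{\z_m^\g}(t,\g h)^\g\;U_{\z_m^{-1}}(t,-h)\in\calS_m[\![x]\!].
\]

\begin{lemma}\label{lem.unit}
Let $m$ be prime to $\Delta$. Then $f_m\in\delta^{-1/2}\ve_m^{1/m}\BK[\z_m][\![x]\!]$, and the series \eqref{Hm} is $H_m=\delta^{-(\g+1)/2}s_m(P_m)$.
\end{lemma}

\begin{proof}
Write $\z=\z_m$, and let $\calO$ be the localisation of $\calS_m$ at the kernel of $s_m$. The automorphism $\s_\g$ preserves $\calO$, commutes with $s_m$, and sends $U_\z$ to $U_{\z^\g}$. If $s_m(u^m)=0$ for all $u\in M_\z$, then $f_m$ and $s_m(P_m)$ both vanish and there is nothing to prove.

Otherwise choose $u\in M_\z$ with $\ve=s_m(u^m)\ne0$. Then $u^m$ and $\s_\g(u)^m$ are units of $\calO$. Clearing denominators with these units, we find from Theorem~\ref{thm.shape}(c) that
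\[
T=U_\z/u\in\calO[\![h]\!],\qquad \beta_\g=\s_\g(u)^\g/u\in\calO\quad\text{for all integers $\g$ prime to $m$}.
\]
Thus $f_m=\delta^{-1/2}\ve^{1/m}s_m(T)$, where $\ve^{1/m}$ is the value of $u$ at $t=1$. The numbers $b_\g=s_m(\beta_\g)$ satisfy \eqref{cocycle} for $\ve$, so $\ve$ has property (U1).

Extend $s_m$ to a map from the integral extension $\calS_m[y]$ to $\overline\BQ$. It sends $y_j$ to an $m$-th root of $z_j$, and $w_j$ to an $m$-th root of $1-z_j$. By Theorem~\ref{thm.shape}(b), $u^m$ is $D_\z(w)$ times an $m$-th power in $\calS_m[y]$. So $\ve$ has property (U2) for $\sum_j[1-z_j]$.

It follows that $\ve$ represents the class of $\ve_m$. By the uniqueness shown after \eqref{cocycle}, we may take $\ve^{1/m}$ with these $b_\g$ as $\ve_m^{1/m}$ with its equivariance datum. Finally,
\[
P_m=(\beta_\g/\beta_{-1})\,(\s_\g T)(\g h)^\g\,(\s_{-1}T)(-h).
\]
Apply $s_m$ and compare with \eqref{Hm}.
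\end{proof}

If $p\nmid m\Delta$, then $\ve_m$ can indeed be chosen to be a unit of $R_p[\z_m]$, as (H2) requires. The reason is that, after adjoining $z^{1/m}$, it becomes $D_\z((1-z)^{1/m})$ times an $m$-th power \cite[\S1.1]{CGZ}. At the primes of $R$ above $p$ this number is a unit and the extension is unramified. So the valuations of $\ve_m$ there are divisible by $m$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Condition (H1) is part of Lemma~\ref{lem.unit}. We obtain (H2) from $E_1$ and $E_2$, and (H3) from $E_3$. Let $p\nmid\Delta$.

\smallskip
\emph{Step 1: the series \eqref{section} form an invertible section.} By \eqref{shape} at $q=e^h$,
\[
\frac{p\,E_1}{q-1}=\frac{V(t^p)-p^2V(t)}{ph}+\log\frac{U_1(t^p,ph)}{U_1(t,h)^p}-\frac12\log\frac{\delta(t^p)}{\delta(t)^p}.
\]
The last term lies in $p\widehat S_1$. By Theorem~\ref{thm.shape}(a) and Lemmas~\ref{lem.rings}(b) and~\ref{lem.V}, the coefficients of $E_1$ in $q-1$ lie in $\widehat S_1[\frac1p]$. By Proposition~\ref{prop.three}(a) and Lemma~\ref{lem.rings}(a) they lie in $\widehat S_1$. Applying $s_1$, we get
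\[
L(h):=\frac{\fr D_p(\xi)-p^2D_p(\xi)}{ph}+\log\frac{\fr\Phi(ph)}{\Phi(h)^p}\;\in\;\frac p{e^h-1}\,R_p[\![e^h-1]\!].
\]
For $p\nmid m$, the left side of \eqref{dwork} for $g_m$ equals
\[
\frac1mL(mh)+\frac1m\log\frac{\fr\s_p\ve_m}{\ve_m^p}.
\]
The second term lies in $pR_p[\z_m]$, because $\fr\s_p$ is a Frobenius lift on $R_p[\z_m]$. The first lies in $\frac pxR_p[\z_m][\![x]\!]$, because $e^{mh}-1=q^m-1$ is $x$ times a unit of $\BZ_p[\z_m][\![x]\!]$.

\smallskip
\emph{Step 2: the quotient $f_m/g_m$ is integral.} Let $m$ be prime to $p\Delta$. By \eqref{shape}, at $q=\z_m+x$ we have
\[
\delta(t^m)^{\frac12-\frac1{2m}}\,E_2=\frac{U_{\z_m}(t,h)}{U_1(t^m,mh)^{1/m}}=:\sum_{i\ge0}u_ix^i .
\]
By Theorem~\ref{thm.shape}(a), each $u_i$ lies in $M_{\z_m}$, so $u_i^m\in\calS_m$. By Proposition~\ref{prop.three}(b), each $u_i$ has a $p$-integral expansion in $t$. So $u_i^m\in S_m\otimes\BZ_{(p)}$ by Lemma~\ref{lem.rings}(a).

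By Lemma~\ref{lem.unit}, the value of $u_i$ at $t=1$ is $\ve_m^{1/m}a_i$ with $a_i\in\BK[\z_m]$. Then $\ve_ma_i^m=s_m(u_i^m)$ lies in $R_p[\z_m]$. This ring is a product of discrete valuation rings in which $\ve_m$ is a unit, so it contains $a_i$. Hence
\[
f_m=g_m\cdot\delta^{-1/2}\sum_ia_ix^i\;\in\;g_m\,R'_p[\z_m][\![x]\!],
\]
which proves (H2).

\smallskip
\emph{Step 3: gluing.} Let $m$ be prime to $\g\Delta$. Proposition~\ref{prop.three}(c) and Lemma~\ref{lem.rings}(a), applied at every prime not dividing $2\g$, give $P_m\in S_m[\frac1\g][\![x]\!]$. So $H_m\in R'[\frac1\g,\z_m][\![x]\!]$ by Lemma~\ref{lem.unit}.

For $p\nmid\g\Delta$, the last assertion of Proposition~\ref{prop.three} reads
\be\label{glue}
P_m(x+\z_{pm}-\z_m)=\kappa(t^m)^{\g+1}P_{pm}(x),\qquad
\kappa(t)=\delta(t)^{\frac{1-p}2}\Big(\frac{\delta(t)^p}{\delta(t^p)}\Big)^{1/2}.
\ee
The binomial series shows that $\kappa\in\widehat S_1$. By Lemma~\ref{lem.rings}(b), $S_{pm}$ is contained in $\widehat S_m[\z_{pm}]$, and $s_m$ restricts to $\fr s_{pm}$ on it. By Lemma~\ref{lem.rings}(a), equation \eqref{glue} therefore holds in $\widehat S_m[\z_{pm}][\![x]\!]$, and we may apply $s_m$ to it.

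Both $s_1(\kappa)$ and $\fr(\delta^{-1/2})/\delta^{-1/2}$ are square roots of $\delta/\fr\delta$ congruent to $\delta^{(1-p)/2}$ modulo $p$, so they are equal. After multiplication by $\delta^{-(\g+1)/2}$, the image of \eqref{glue} is thus
\[
H_m(x+\z_{pm}-\z_m)=\fr H_{pm}(x).
\]
This proves (H3).
\end{proof}

\section{An example}

We check the normalisations on the $4_1$ knot, for which $A=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. Put $r=\sqrt{-3}$ and take $z_1=z_2=(1+r)/2$. Then $\delta=-r$, and for $m=1$ the covariance in Lemma~\ref{lem.G} is $C=-A/r$. So we may replace $v_1$ and $v_2$ by a single variable $v$ of variance $-1/r$. At $w_1=1-z_1$ the functions $\Li_0,\Li_{-1},\Li_{-2}$ take the values $-z_1,-1,r$. Hence
\[
\rho_1+\rho_2=\frac{v^3}3\,\hbar-\frac{rv^4+z_1}{12}\,h+O(\hbar^3),
\]
and
\[
\Phi(h)=1+\Big\langle\frac{v^6}{18}-\frac{rv^4+z_1}{12}\Big\rangle h+O(h^2)
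=1+\Big(\frac{11}{72\sqrt{-3}}-\frac1{24}\Big)h+O(h^2).
\]
After multiplication by $q^{1/24}$ this gives the coefficient $11/(72\sqrt{-3})$ in the asymptotic series of the Kashaev invariant \cite[\S1.2]{GSWZ}. The Legendre symbol observed there in the gluing of $f(q)f(q^{-1})$ is the factor $s_1(\kappa)^2=\delta/\fr\delta=\big(\frac p3\big)$ of \eqref{glue}.

\end{document}
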